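\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Le}{{\mathscr L}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\title{A SHORT PROOF OF THE LUZIN $N$-PROPERTY FOR SOBOLEV MAPPINGS
AND HAUSDORFF MEASURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mapping has the $(\tau,\sigma)$-$N$-property if it takes $\HH^\tau$-null
sets to $\HH^\sigma$-null sets. Ferone, Korobkov and Roviello established this
property, with an explicit $\sigma=\sigma(\tau)$, for Bessel potentials of
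order $\al>n/p$ of $L_p$ functions and all $\tau\ne n-(\al-1)p$. We give an
elementary proof which uses no trace inequality and treats the dimensions
above and below the critical one together. The mapping satisfies a H\"older
condition at each point outside a set of small Hausdorff content, and any set
of small content can be covered economically by balls centred outside it. The
method also gives the limiting Sobolev--Lorentz cases and the Fubini type
refinement. At the critical dimension we construct a counterexample for all
admissible values of the parameters.

\medskip
\noindent{\bf Key words:} {\it Luzin $N$-property, Bessel potentials, Lorentz
spaces, Hausdorff content}
\end{abstract}

\section{Introduction}

A mapping of $\R^n$ into itself has the Luzin $N$-property if it preserves
sets of Lebesgue measure zero. Continuous mappings of class $W^1_p$ have it for
$p>n$ and may lose it for $p=n\ge2$, see \cite{MM}. The property is restored
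if the gradient lies in the Lorentz space $L_{n,1}$ \cite{KKM}.

Smaller sets call for Hausdorff measures, and then the dimension of the image
may grow. Following \cite{Alb,FKR}, we speak of the
\emph{$(\tau,\sigma)$-$N$-property} of $v:\R^n\to\R^d$ when
\[
\HH^\tau(E)=0\quad\Longrightarrow\quad\HH^\sigma(v(E))=0 .
\]
We consider the space $\Le^\al_p$ of convolutions $v=K_\al*g$ of the Bessel
kernel with functions $g\in L_p$, $1<p<\infty$; for integer $\al$ this is
$W^\al_p$. Taking $g\in L_{p,1}$ gives the smaller space $\Le^\al_{p,1}$. The
relevant exponents are
\begin{equation}\label{sigma}
\tau_*=n-(\al-1)p,\qquad
\sigma=\sigma(\tau)=
\begin{cases}
\tau, & \tau\ge\tau_*,\\[4pt]
\dfrac{p\tau}{\al p-n+\tau}, & 0<\tau<\tau_*.
\end{cases}
\end{equation}

The first order case goes back to Kaufman \cite{Kau}. For general $\al>n/p$,
Hencl and Honz\'{\i}k \cite{HH} showed that a set of dimension $\tau$ has image
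of dimension at most $\sigma(\tau)$. The finer statement about null sets was
announced by Alberti, Cs\"ornyei, D'Aniello and Kirchheim for integer $\al$ and
$\tau\ne\tau_*$, see \cite{Alb}. Ferone, Korobkov and Roviello then proved the
following two theorems, of which we give new proofs.

\begin{ttt}[\cite{FKR}]\label{T1}
Let $1<p<\infty$, $\al p>n$ and $0<\tau\le n$.
\begin{itemize}
\item[(i)] If $\tau\ne\tau_*$, every $v\in\Le^\al_p(\R^n,\R^d)$ has the
$(\tau,\sigma)$-$N$-property with $\sigma$ as in \eqref{sigma}.
\item[(ii)] If $\al>1$ and $0<\tau_*\le d$, some $v\in\Le^\al_p(\R^n,\R^d)$
fails to have the $(\tau_*,\tau_*)$-$N$-property.
\end{itemize}
\end{ttt}

\begin{ttt}[\cite{FKR}]\label{T2}
Let $1<p<\infty$ and $\al p\ge n$. Every $v\in\Le^\al_{p,1}(\R^n,\R^d)$ is
continuous and has the $(\tau,\sigma(\tau))$-$N$-property for all
$\tau\in(0,n]$, with no exception at $\tau_*$.
\end{ttt}

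\subsection{The counterexample at the critical dimension}

In \cite{FKR} the failure at $\tau_*$ is shown for $n=4$, $\al=2$, $p=3$, by
combining a trace theorem for Besov spaces with results on lacunary series and
on differentiability. We use instead a mapping between Cantor sets, in the
tradition of Ponomarev \cite{Pon}. It acts by
\[
\sum_{j\ge1}\frac{\lambda^j}{1+\frac12+\dots+\frac1j}\;e_j\ \longmapsto\
\sum_{j\ge1}\lambda^je_j ,
\]
where the $e_j$ run through a set of $\lambda^{-\tau_*}$ vectors. This works
for all parameters in Theorem~\ref{T1}(ii), where the restriction $\tau_*\le d$
is plainly necessary. The verification is independent of the other proofs and
is given in the Appendix.

\subsection{Fubini type theorems for $N$-properties}

The next statement is called the $(\tau,\sigma)$-$N_*$-property in \cite{FKR},
where it is applied to Morse--Sard theorems. For $q=\sigma$ it is the
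$N$-property, since $\HH^0$ is the counting measure.

\begin{ttt}[\cite{FKR}]\label{T3}
Let $v,\tau,\sigma$ be as in Theorem~\ref{T1}(i) or in Theorem~\ref{T2}. If
$\HH^\tau(E)=0$ and $0\le q\le\sigma$, then
\[
\HH^{\tau(1-q/\sigma)}\bigl(E\cap v^{-1}(y)\bigr)=0
\qquad\text{for $\HH^q$-almost every }y\in\R^d .
\]
\end{ttt}

\subsection{The method and its sources}

The proof in \cite{FKR} covers $E$ by a regular family of dyadic cubes in the
sense of \cite{BKK}, chosen without regard to where $v$ oscillates. The
oscillations over these cubes are then summed by three different trace
inequalities: that of Adams for Riesz potentials if $\tau>\tau_*$, one for
fractional maximal functions if $\tau<\tau_*$, and that of Korobkov and
Kristensen \cite{KK} if $\tau=\tau_*$. Mihula, Pick and Spector \cite{MPS} have
since deduced the third from the second.

We let the cover depend on $v$. We add to $E$ the points at which $v$ has a
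large H\"older constant of order $\tau/\sigma$, and cover the union by balls
\emph{centred outside it}. On each ball the $\sigma$-th power of the oscillation
is then at most a fixed multiple of the $\tau$-th power of the radius, so the
summation is immediate. As a result, Theorem~\ref{T1}(i) needs only basic
properties of $K_\al$, H\"older's inequality and the $5r$-covering lemma.

The separate ingredients are familiar. Lemma~\ref{osc} is the usual splitting
of a potential into a near and a far part, which \cite{FKR} also uses. H\"older
estimates off small sets, as in Lemma~\ref{good}, belong to the theory of
H\"older quasicontinuity \cite{Maly,HK,Sw}. Lemma~\ref{cover} is a form of a
dyadic covering lemma used for tent spaces by Dafni and Xiao \cite{DX}. The
potential estimate inside Lemma~\ref{goodL} is Adams's weak type argument, see
\cite[Section~7.2]{AH}. The removal of a smooth part in Section~\ref{sL} and the
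deduction in Section~\ref{sF} follow \cite{FKR,HKK}. Our contribution is the
observation that Lemmas~\ref{cover} and~\ref{good} together control the image of
the exceptional set itself, which makes the trace inequalities unnecessary.

\section{Preliminaries}

We write $|A|$ for Lebesgue measure, $B(z,t)$ for an open ball and $\ell(Q)$ for
the side of a cube. Dyadic cubes are half-open. The content $\HH^s_\infty(S)$ is
the infimum of $\sum_i(\diam S_i)^s$ over all countable covers of $S$; it has
the same null sets as $\HH^s$. Constants $C$ depend only on the dimensions and
exponents involved. Put
\[
\gamma=\al-\frac np,\qquad\theta=\frac\tau\sigma .
\]
Then \eqref{sigma} becomes
\[
\tau_*=p(1-\gamma),\qquad\theta=\min\Bigl\{1,\ \gamma+\frac\tau p\Bigr\}.
\]

\subsection{On potential spaces $\Le^\al_p$}

The Bessel kernel is
\[
K_\al(x)=c\int_0^\infty e^{-\pi|x|^2/s}\,e^{-s/(4\pi)}\,s^{(\al-n)/2}\,
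\frac{ds}s ,
\]
see \cite[Chapter~V, \S3]{St}. It is integrable, and the spaces $\Le^\al_p$
decrease as $\al$ grows. If $\gamma>0$, then $K_\al\in L_{p/(p-1)}$, so
$K_\al*g$ is continuous for $g\in L_p$. If $\gamma<1$, then $\al<n+1$.
Differentiating the formula and dropping the factor $e^{-s/(4\pi)}$, we obtain
in that case
\begin{equation}\label{ker}
|\nabla K_\al(x)|\le C|x|^{\al-n-1}.
\end{equation}

\begin{lem}\label{osc}
Let $0<\gamma<1$, $g\in L_p$, $v=K_\al*g$ and $r=|x-z|>0$. Then
\begin{align}
|v(x)-v(z)|&\le Cr^\gamma\|g\|_{L_p(B(z,2r))}
+Cr\int_{|y-z|\ge2r}|g(y)|\,|y-z|^{\al-n-1}\,dy\label{osc1}\\
&\le Cr\int_r^\infty t^{\gamma-2}\,\|g\|_{L_p(B(z,t))}\,dt.\label{osc2}
\end{align}
\end{lem}

\begin{proof}
We integrate $|K_\al(x-y)-K_\al(z-y)|\,|g(y)|$ in $y$. Outside $B=B(z,2r)$, the
mean value theorem and \eqref{ker} give the second term of \eqref{osc1}. For
$y\in B$, since $K_\al$ is radial,
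\[
|K_\al(x-y)-K_\al(z-y)|\le C\int_{m(y)}^{3r}t^{\al-n-1}\,dt,
\qquad m(y)=\min\{|x-y|,|z-y|\}.
\]
The set $\{m<t\}$ has measure at most $Ct^n$. By Fubini's theorem and H\"older's
inequality, the integral over $B$ is thus at most
$C\|g\|_{L_p(B)}\int_0^{3r}t^{\gamma-1}dt$. This proves \eqref{osc1}.

The first term of \eqref{osc1} is bounded by \eqref{osc2} because
$\|g\|_{L_p(B(z,t))}$ increases with $t$. For the second, write
$|y-z|^{\al-n-1}=C\int_{|y-z|}^\infty t^{\al-n-2}dt$ and use Fubini's theorem
and H\"older's inequality again.
\end{proof}

The proof of Theorem~\ref{T1}(i) uses nothing from the rest of this section.

\subsection{On Lorentz potential spaces $\Le^\al_{p,1}$}

We use the norm $\|g\|_{L_{p,1}}=\int_0^\infty|\{|g|>t\}|^{1/p}dt$, in which
$C_c^\infty$ is dense. Minkowski's integral inequality gives
\begin{equation}\label{lor1}
\|g\|_{L_p}\le\|g\|_{L_{p,1}},\qquad
\sum_i\|g\|^p_{L_{p,1}(A_i)}\le\|g\|^p_{L_{p,1}}\quad\text{for disjoint }A_i .
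\end{equation}
For $h\ge0$, integration over the level sets of $|g|$ gives
\begin{equation}\label{lor2}
\int_Ah\le M|A|^{1/p}\ \text{ for all measurable }A
\quad\Longrightarrow\quad\int|g|\,h\le M\|g\|_{L_{p,1}} .
\end{equation}

\begin{lem}\label{oscL}
Let $0\le\gamma<1$ and $g\in L_{p,1}$. Then $v=K_\al*g$ is continuous, and
\eqref{osc1}, \eqref{osc2} hold with $L_{p,1}$ in place of $L_p$.
\end{lem}

\begin{proof}
By \eqref{lor1} only $\gamma=0$ is new. Then $\al=n/p<n$ and
$K_\al(x)\le C|x|^{\al-n}$, so $\int_AK_\al\le C|A|^{1/p}$. By \eqref{lor2},
\[
\int_BK_\al(x-y)\,|g(y)|\,dy\le C\|g\|_{L_{p,1}(B)}
\]
for all $x$ and all measurable $B$. With $B=\R^n$ this gives continuity, by the
density of $C_c^\infty$. With $B=B(z,2r)$ it replaces the only step in the proof
of Lemma~\ref{osc} that required $\gamma>0$.
\end{proof}

\subsection{On Frostman measures}

\begin{ttt}[Frostman, see {\cite[Theorem 8.8]{Mat}}]\label{Fr}
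For $s>0$ and a Borel set $S$ in a Euclidean space,
$\HH^s_\infty(S)\le C\sup\mu(S)$. The supremum is over the finite Borel measures
$\mu$ concentrated on $S$ such that $\mu(B(y,t))\le t^s$ for all $y$ and $t>0$.
\end{ttt}

\section{Proofs of the $N$-properties}

\begin{lem}\label{cover}
Let $0<\tau\le n$, $S\subset\R^n$ and $\HH^\tau_\infty(S)<\delta<\infty$. Then
$S$ can be covered by closed balls $B_j$, with centres outside $S$, whose radii
satisfy $\sum_jr_j^\tau\le C\delta$.
\end{lem}

\begin{proof}
Cover $S$ by dyadic cubes $Q_i$ with $\sum_i\ell(Q_i)^\tau\le C\delta$. Their
union $\Omega$ has finite volume, so it is partitioned by the maximal dyadic
cubes $P_j\subset\Omega$. Each $P_j$ is the union of the $Q_i$ it contains.
Since $\tau\le n$,
\[
\ell(P_j)^\tau\le\Bigl(\sum_{Q_i\subset P_j}\ell(Q_i)^n\Bigr)^{\tau/n}
\le\sum_{Q_i\subset P_j}\ell(Q_i)^\tau .
\]
By maximality, the parent of $P_j$ contains a point outside $\Omega$. Let $B_j$
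be the closed ball of radius $2\sqrt n\,\ell(P_j)$ about that point.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(i)}

We may assume that $0<\gamma<1$. Indeed, if $\gamma\ge1$, we lower $\al$ until
$\gamma$ is just below $1$; then still $\tau>\tau_*$ and $\sigma=\tau$. By
homogeneity we may also assume that $v=K_\al*g$ with $\|g\|_{L_p}\le1$.

\begin{lem}\label{good}
Under these assumptions, for every $\rho>0$ there is a set $S_\rho$ with
$\HH^\tau_\infty(S_\rho)\le C\rho^\tau$ such that
\begin{equation}\label{hold}
|v(x)-v(z)|\le C\rho^\gamma\Bigl(\frac{|x-z|}\rho\Bigr)^\theta
\qquad\text{for all }z\notin S_\rho\text{ and all }x\in\R^n .
\end{equation}
\end{lem}

\begin{proof}
Let $S_\rho$ be the set of centres of the balls $B(z,t)$ for which
\begin{equation}\label{heavy}
\|g\|^p_{L_p(B(z,t))}>(t/\rho)^\tau .
\end{equation}
These balls have radii less than $\rho$. By the $5r$-covering lemma there are
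disjoint balls $B(z_i,t_i)$ among them such that the $B(z_i,5t_i)$ cover
$S_\rho$. Summing \eqref{heavy} gives $\sum_it_i^\tau\le\rho^\tau$, which bounds
the content.

If $z\notin S_\rho$, then $\|g\|_{L_p(B(z,t))}\le\min\{1,t/\rho\}^{\tau/p}$ for
all $t$. With $u=|x-z|/\rho$, estimate \eqref{osc2} yields
\[
|v(x)-v(z)|\le C\rho^\gamma\,u\int_u^\infty s^{\gamma-2}\min\{1,s\}^{\tau/p}\,ds .
\]
If $\tau>\tau_*$, then $\gamma+\tau/p>1$, so the integral converges on
$(0,\infty)$, and $\theta=1$. If $\tau<\tau_*$, then $\theta=\gamma+\tau/p<1$,
and the integral is at most $\int_u^\infty s^{\theta-2}ds=Cu^{\theta-1}$. In
both cases we get \eqref{hold}.
\end{proof}

Now let $\HH^\tau(E)=0$, and apply Lemma~\ref{cover} to $E\cup S_\rho$. The
resulting balls $B_j$ cover $E$, and \eqref{hold} holds at their centres. Since
$\theta\sigma=\tau$,
\begin{equation}\label{main}
\sum_jr_j^\tau\le C\rho^\tau,\qquad
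\sum_j\bigl[\diam v(B_j)\bigr]^\sigma
\le C\rho^{\gamma\sigma}\sum_j\Bigl(\frac{r_j}\rho\Bigr)^\tau
\le C\rho^{\gamma\sigma}.
\end{equation}
Letting $\rho\to0$ gives $\HH^\sigma_\infty(v(E))=0$. \qed

\subsection{Proof of Theorem~\ref{T2}}\label{sL}

For $\gamma\ge1$ we have $\tau_*\le0$, and Theorem~\ref{T1}(i) applies. So let
$0\le\gamma<1$ and $\|g\|_{L_{p,1}}\le1$. Continuity was proved in
Lemma~\ref{oscL}.

\begin{lem}\label{goodL}
Under these assumptions the conclusion of Lemma~\ref{good} holds for every
$\tau\in(0,n]$.
\end{lem}

\begin{proof}
Define $S_\rho$ by \eqref{heavy} with the $L_{p,1}$ norm. By \eqref{lor1}, its
content is bounded as before. For $\tau\ne\tau_*$ the proof of \eqref{hold} is
also unchanged, by Lemma~\ref{oscL}.

Let $\tau=\tau_*$. Then $\al\ge1$ and $\theta=\gamma+\tau/p=1$, so we need the
bound $|v(x)-v(z)|\le Cr\rho^{-\tau/p}$, where $r=|x-z|$. The first term of
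\eqref{osc1} obeys it:
\begin{equation}\label{near}
r^\gamma\|g\|_{L_{p,1}(B(z,2r))}\le Cr\rho^{-\tau/p}
\qquad\text{for }z\notin S_\rho .
\end{equation}

{\sc Case $\al>1$.} The second term obeys it outside the open set
\[
U=\{z:\ I(z)>\rho^{-\tau/p}\},\qquad I(z)=\int|g(y)|\,|y-z|^{\al-n-1}\,dy .
\]
We show that $\HH^\tau_\infty(U)\le C\rho^\tau$, so that $U$ may be added to
$S_\rho$. Let $\mu$ be a measure on $U$ of mass $m\in(0,\infty)$ with
$\mu(B(y,t))\le t^\tau$ for all balls. If $0<|A|<\infty$, then
\begin{align*}
\int_A\int|y-z|^{\al-n-1}\,d\mu(z)\,dy
&=C\int_0^\infty t^{\al-n-2}\int_A\mu(B(y,t))\,dy\,dt\\
&\le C\int_0^\infty t^{\al-n-2}\min\{mt^n,|A|t^\tau\}\,dt
=Cm^{1-1/p}|A|^{1/p}.
\end{align*}
For the last step, use $n-\tau=(\al-1)p$ and split the integral where
$t^{\al-1}=(|A|/m)^{1/p}$. By \eqref{lor2},
\[
m\rho^{-\tau/p}\le\int I\,d\mu\le Cm^{1-1/p}.
\]
Hence $m\le C\rho^\tau$, and Theorem~\ref{Fr} gives the claim.

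{\sc Case $\al=1$.} This is the classical situation $\tau=n\le p$. The operator
$g\mapsto\nabla(K_1*g)$ is bounded on $L_q$ for $1<q<\infty$
\cite[Chapter~V, \S3]{St}, and hence on $L_{p,1}$ by real interpolation
\cite[Section~5.3]{BL}. Thus $\|\nabla v\|_{L_{p,1}}\le C$. Let $v_B$ be the mean
of $v$ over $B=B(z,2r)$. By \cite[Lemma~7.16]{GT},
\[
|v(\xi)-v_B|\le C\int_B|\nabla v(y)|\,|\xi-y|^{1-n}\,dy
\qquad\text{for almost all }\xi\in B .
\]
For $A\subset B$ we have
$\int_A|\xi-y|^{1-n}dy\le C|A|^{1/n}\le Cr^\gamma|A|^{1/p}$. So \eqref{lor2} and
continuity give $|v(x)-v(z)|\le Cr^\gamma\|\nabla v\|_{L_{p,1}(B)}$. It remains
to define $S_\rho$ with $\nabla v$ in place of $g$ and to use \eqref{near}.
\end{proof}

As before, Lemma~\ref{cover} now gives \eqref{main}, which settles the case
$\gamma>0$. If $\gamma=0$, fix $\e>0$ and write $g=g_0+\e g_1$ with
$g_0\in C_c^\infty$ and $\|g_1\|_{L_{p,1}}\le1$. The mapping $K_\al*g_0$ has a
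finite Lipschitz constant $L$. Take the balls in \eqref{main} for $K_\al*g_1$.
Since $\sigma\ge\tau$,
\[
\sum_j\bigl[\diam v(B_j)\bigr]^\sigma\le CL^\sigma\sum_jr_j^\sigma+C\e^\sigma
\le CL^\sigma\rho^\sigma+C\e^\sigma .
\]
Let $\rho\to0$ and then $\e\to0$. \qed

\begin{rem}\label{both}
In every case we have covered the null set $E$ by closed balls for which both
$\sum_jr_j^\tau$ and $\sum_j[\diam v(B_j)]^\sigma$ are as small as we wish.
\end{rem}

\section{Proof of the Fubini type property (Theorem~\ref{T3})}\label{sF}

The case $q=0$ is trivial and the case $q=\sigma$ has been proved. Let
$0<q<\sigma$ and $s=\tau(1-q/\sigma)$. For each $k\ge1$ take a cover from
Remark~\ref{both} with both sums below $2^{-k}$, and list all these balls in one
sequence $B_j$. Every point of $E$ lies in $B_j$ for infinitely many $j$, and
H\"older's inequality gives $\sum_jr_j^s[\diam v(B_j)]^q<\infty$.

Consider the Borel function $f=\sum_jr_j^s\,1_{v(B_j)}$ on $\R^d$. If a measure
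$\mu$ satisfies $\mu(B(y,t))\le t^q$ for all balls, then
\[
\int f\,d\mu\le\sum_jr_j^s\bigl[\diam v(B_j)\bigr]^q<\infty .
\]
By Theorem~\ref{Fr}, the set $\{f=\infty\}$ is therefore $\HH^q$-null. If
$f(y)<\infty$, the balls with $y\in v(B_j)$ have $\sum r_j^s<\infty$ and cover
each point of $E\cap v^{-1}(y)$ infinitely often. Hence
$\HH^s(E\cap v^{-1}(y))=0$. \qed

\section{Appendix: proof of Theorem~\ref{T1}(ii)}

Write $\tau=\tau_*\in(0,n)$ and $m=\min\{n,d\}$. Distances in this section are
taken in the maximum norm.

\medskip
{\sc The digits.} We need $\lambda\in(0,1)$ and a set $D\subset[0,\Delta]^n$ of
$N=\lambda^{-\tau}$ points whose mutual distances are at least some
$\delta>\kappa:=\Delta\lambda/(1-\lambda)$. We also need the projection to
$\R^m$ of
\[
F=\Bigl\{\sum_{j\ge1}\lambda^je_j:\ e_j\in D\Bigr\}
\]
to have positive $\HH^\tau$ measure.

If $\tau<m$, take $D=\{0,1\}^m\times\{0\}^{n-m}$, $\lambda=2^{-m/\tau}<1/2$ and
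$\Delta=\delta=1$. Then $F$ is the standard self-similar Cantor set of dimension
$\tau$ in $\R^m$, which has positive measure \cite[Chapter~4]{Mat}.

Otherwise $\tau=d=m<n$. Take $b=2^{d+1}$ and $\lambda=1/b$, and let $D$ consist
of the points
\[
\Bigl(a_1,\dots,a_d,\ \sum_{i=1}^d2^i(a_i\bmod2),\ 0,\dots,0\Bigr),
\qquad a_i\in\{0,\dots,b-1\}.
\]
Here $\Delta=b-1$, $\kappa=1$, $\delta=2$, and $F$ projects onto $[0,1]^d$.

It now suffices to find $v\in\Le^\al_p(\R^n,\R^n)$ which maps an $\HH^\tau$-null
set onto $F$, and to compose it with the projection to $\R^m\subset\R^d$.

\medskip
{\sc The mapping.} Put $s_0=1$ and $s_j=\lambda^j/(1+\frac12+\dots+\frac1j)$, so
that $\lambda/2\le s_{j+1}/s_j\le\lambda$. Let
\[
E=\Bigl\{\sum_{j\ge1}s_je_j:\ e_j\in D\Bigr\},\qquad
X_k=\Bigl\{\sum_{j=1}^ks_je_j:\ e_j\in D\Bigr\},\qquad X_0=\{0\}.
\]
The $N^k$ cubes $a+[0,\kappa s_k]^n$, $a\in X_k$, cover $E$. Since
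$N^ks_k^\tau\to0$, we have $\HH^\tau(E)=0$. Each cube lies in its predecessor,
because $(\Delta+\kappa)\lambda=\kappa$. Comparing two cubes of generation $k$ at
the first digit where they differ, we see that they are at least
$(\delta-\kappa)s_k$ apart.

Fix a smooth $\varphi:\R^n\to\R^n$ which equals the identity on $[0,\kappa]^n$
and is supported in the open $(\delta-\kappa)/2$-neighbourhood of this cube.
Define
\[
w_k(x)=s_k\sum_{a\in X_k}\varphi\Bigl(\frac{x-a}{s_k}\Bigr),\qquad
v=\sum_{k\ge0}\frac{w_k}{k+1}.
\]
The terms of $w_k$ have disjoint supports, so $|w_k|\le Cs_k$ and $v$ is
continuous. At $x=\sum s_je_j\in E$ we have $w_k(x)=\sum_{j>k}s_je_j$, and
therefore $v(x)=\sum\lambda^je_j$. Thus $v(E)=F$.

\medskip
{\sc The norm.} Write $w_k=K_\al*g_k$ and $h_k=s_k^{1-\al}$. The ratios
$h_{k+1}/h_k$ lie between two constants greater than $1$, and
$N^ks_k^n\le s_k^{n-\tau}=h_k^{-p}$. For $1<q<\infty$ and an integer $l>\al$, the
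interpolation inequality for potential spaces \cite[Theorem~6.4.5]{BL} gives the
first step in
\[
\|g_k\|_{L_q}\le C\|w_k\|_{L_q}^{1-\al/l}\|w_k\|_{W^l_q}^{\al/l}
\le C(N^ks_k^n)^{1/q}s_k^{1-\al}\le Ch_k^{1-p/q}.
\]
Fix $1<q_0<p<q_1<\infty$. The series $g=\sum_kg_k/(k+1)$ converges in $L_{q_0}$,
and $v=K_\al*g$. Put $t_j=h_j/(j+1)$, so that $t_0=1$ and $t_j\to\infty$. As
$h_k$ grows geometrically,
\[
\Bigl\|\sum_{k\le j}\frac{g_k}{k+1}\Bigr\|_{L_{q_1}}\le Ct_jh_j^{-p/q_1},\qquad
\Bigl\|\sum_{k>j}\frac{g_k}{k+1}\Bigr\|_{L_{q_0}}\le Ct_jh_j^{-p/q_0}.
\]
Chebyshev's inequality gives $|\{|g|>t_j\}|\le Ch_j^{-p}$. Consequently
\[
\int|g|^p\le\int|g|^{q_0}+\sum_{j\ge0}t_{j+1}^p\,\bigl|\{|g|>t_j\}\bigr|
\le\int|g|^{q_0}+C\sum_{j\ge0}(j+1)^{-p}<\infty ,
\]
and $v\in\Le^\al_p$. \qed

\end{document}
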